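# Global Solutions of Concave Penalized Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Folded concave penalized least squares is NP-hard in general, so its theory usually concerns selected local solutions. Results identifying a computed solution with the global minimizer have required an upper sparse eigenvalue bound, strong signals, or a side constraint. We show that under Gaussian noise none of these is needed. Let the coefficient vector be $s$-sparse, and let the lower sparse eigenvalue of order $m$ exceed the concavity of the penalty. If $m\ge Cs\log p$, then with high probability the global minimizer is unique, it is the only stationary point in a large neighborhood of the truth, and a sequence of Lasso problems started at zero converges to it geometrically. The order $s\log p$ is sharp, since spurious local minimizers can appear at $m=cs\log p$. For $Cs\le m\le cs\sqrt{\log p}$, the smallest optimization error attainable in polynomial time at penalty level $\lambda$ is of exact order $s^2\lambda^2/m$, unless NP = RP. Thus the restricted eigenvalue condition, which suffices for optimal estimation, does not suffice for computing the estimator. The main tool is an exponential form of Stein's degrees-of-freedom identity, applied to two coupled copies of the problem.

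## 1 Introduction

This paper asks when the global minimizer of a concave penalized least squares criterion can be computed. We work in the linear model
$$y=X\beta^*+\varepsilon,\qquad \varepsilon\sim N(0,\sigma^2I_n),\tag{1.1}$$
where $X=(x_1,\dots,x_p)$ is a fixed design with $\|x_j\|_2^2=n$, and $S=\operatorname{supp}(\beta^*)$ has at most $s$ elements, $1\le s\le p$. The criterion is
$$F(b)=\|y-Xb\|_2^2/(2n)+\mathrm{Pen}(b),\qquad \mathrm{Pen}(b)=\textstyle\sum_{j}\rho(b_j),\tag{1.2}$$
with $\rho$ a folded concave penalty such as the SCAD [7] or the MCP [22].

Minimizing (1.2) is NP-hard for general $(X,y)$ [5, 9], and the oracle property of Fan and Li [7] concerns one unspecified local minimizer. Three kinds of conditions have been used to identify the solution that an algorithm finds.

- *Two-sided sparse eigenvalue bounds.* Under these, Zhang and Zhang [23] showed that the global minimizer is the unique sparse local solution. Wang, Liu and Zhang [21] gave a path following method that converges geometrically to the sparse local solution. The upper eigenvalue is what keeps these solutions sparse.
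- *Strong signals.* The oracle least squares estimator is then a solution, and one can show that it is the global one [11], or that local linear approximation finds it [6].
- *An $\ell_1$ side constraint.* All stationary points are then statistically accurate [12], and under further conditions there is only one [13].

Feng and Zhang [8] removed all three from the statistical theory. They proved that the restricted eigenvalue (RE) condition of [4] alone gives optimal error bounds for the "sparse branch" of local solutions connected to the origin, and for the output of their local convex approximation (LCA). Their theory does not say whether this branch is a single point, or whether it contains the global minimizer.

We answer both questions in terms of the order $m$ up to which the lower sparse eigenvalue exceeds the concavity. For $\lambda\asymp\sigma\sqrt{(\log p)/n}$ the results are as follows.

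| Order $m$ | Conclusion |
|---|---|
| $m\ge Cs\log p$ | The global minimizer is unique and LCA computes it (Theorem 1). |
| $m\ge Cs$ | LCA minimizes $F$ to within $O(s^2\lambda^2/m)$ (Theorem 2). |
| $m\le cs\log p$ | Spurious local minimizers can exist near $\beta^*$ (Theorem 3). |
| $m\le cs\sqrt{\log p}$ | Error $cs^2\lambda^2/m$ is unattainable unless NP = RP (Theorem 4). |

The positive results hold for every $s$-sparse $\beta^*$, including those with all coefficients near the threshold. The negative results hold in the same Gaussian model, on designs whose RE constants are arbitrarily close to one.

The closest antecedent of our method is due to Bellec and Zhang [2], who used Stein's formula [19] to bound the size of the Lasso model without an upper eigenvalue condition. The convexity of the Lasso makes its solution a Lipschitz function of $y$, whereas the global minimizer of (1.2) may jump; see [14, 20] on degrees of freedom in such cases. We replace Stein's formula by a change of variables, which tolerates jumps and gives exponential tails. We then apply it to a pair of solutions that are rewarded for being far apart. The use of noise to isolate an optimum is related in spirit to smoothed analysis [1].

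Two questions are left open. Our results concern separable penalties and do not cover the sorted penalties of [8]. For $s\sqrt{\log p}\ll m\ll s\log p$ we show that spurious minimizers exist, but we do not determine whether some other efficient algorithm finds the global one.

Section 2 describes the penalties, the design condition and the algorithm. Section 3 studies the global solution, and Section 4 treats smaller orders $m$. Proofs are in the Appendix.

**Notation:** We write $\bar\Sigma=X^TX/n$ and $z=X^T\varepsilon/n$. For an index set $A$, $P_A$ is the orthogonal projection onto the span of $\{x_j:j\in A\}$. The number of nonzero entries of $v$ is $\|v\|_0$, the vector of ones is $\mathbf 1$, and $t_+=\max(t,0)$.

## 2 Penalties, design and algorithm

### 2.1 Penalty level and concavity

We consider penalties
$$\rho(t)=\lambda|t|-q(t),\tag{2.1}$$
where $q$ is even, convex and differentiable, $q(0)=0$, $|\dot q|\le\lambda$, and $\dot q$ is $\kappa$-Lipschitz with $0<\kappa<1$. For $t\ge0$, the MCP has $\dot q(t)=\min(\kappa t,\lambda)$ and the SCAD has $\dot q(t)=\min\{\kappa(t-\lambda)_+,\lambda\}$.

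Such a $\rho$ is nondecreasing and concave on $[0,\infty)$, hence subadditive. The function $\rho(t)+\kappa t^2/2$ is convex. Moreover $\rho$ dominates the MCP with the same $(\lambda,\kappa)$, so $\rho(\lambda/\kappa)\ge\lambda^2/2$.

Fix $\eta\in(0,1)$ and $\alpha\in(0,1)$. We take the penalty level
$$\lambda\ge\frac{\sigma}{\eta\sqrt n}\Big(1+\sqrt{2\log(2p/\alpha)}\Big).\tag{2.2}$$
By Gaussian concentration and a union bound, the event
$$\Omega=\big\{\|P_A\varepsilon\|_2^2\le\eta^2\lambda^2n|A|\ \text{ for all }A\big\}$$
fails with probability at most $\sum_{k\ge1}\binom pk(\alpha/2p)^k\le\alpha$. On $\Omega$ we have $\|z\|_\infty\le\eta\lambda$.

### 2.2 The lower sparse eigenvalue

Let $\phi_-(m)=\min\{u^T\bar\Sigma u:\|u\|_2=1,\ \|u\|_0\le m\}$. Our only condition on the design is
$$\phi_-(m)\ge\phi>\kappa.\tag{2.3}$$
In Sections 2, 3 and 4.1, the constants $C,c,C_1,\dots$ depend only on $(\kappa,\phi,\eta)$. The following transfer principle is known [15]; see also [17].

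**Lemma 1.** *If (2.3) holds with $m\ge2$, then for all $u\in\mathbb R^p$,*
$$u^T\bar\Sigma u\ge\phi\|u\|_2^2-\|u\|_1^2/(m-1).\tag{2.4}$$

In particular, on the RE cone $\|u_{S^c}\|_1\le\xi\|u_S\|_1$ the squared restricted eigenvalue is at least $\phi-(1+\xi)^2s/(m-1)$. So (2.3) with $m$ a large multiple of $s$ implies the RE condition of [8] for every support.

The next lemma locates all near-minimizers of $F$. Its first step follows the null consistency argument of [23].

**Lemma 2.** *Suppose (2.3) holds with $m\ge Cs$. On $\Omega$, every $b$ with $F(b)\le F(\beta^*)+s\lambda^2/2$ satisfies, with $h=b-\beta^*$,*
$$\max\big\{\|h\|_2^2,\ \|Xh\|_2^2/n,\ \lambda\|h\|_1\big\}\le C_1s\lambda^2 .$$

### 2.3 Local convex approximation

Start at $b^0=0$. Given $b^t$, put
$$H_t(b)=\|y-Xb\|_2^2/(2n)+\lambda\|b\|_1-\dot q(b^t)^Tb,\tag{2.5}$$
and let $b^{t+1}$ be any vector with $H_t(b^{t+1})\le\inf H_t+\delta_0$. This is the LCA of [8] for the decomposition (2.1), also known as the concave-convex procedure [10]. Each step is a Lasso problem with an added linear term, hence a convex quadratic program.

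A vector $b$ is a *stationary point* of $F$ if it minimizes (2.5) with $b^t=b$. Every local minimizer is stationary. We write $\phi'=(\phi+\kappa)/2$ and $\varrho=\kappa/\phi'<1$.

## 3 Properties of the global solution

### 3.1 Uniqueness and computation

**Theorem 1.** *Suppose (2.2) and (2.3) hold with*
$$m\ge C\,s\,n\lambda^2/\sigma^2 .\tag{3.1}$$
*Then, for every $s$-sparse $\beta^*$, the following hold with probability at least $1-2\alpha$.*

1. *$F$ has a unique global minimizer $\hat\beta$. It satisfies $\|\hat\beta\|_0\le Csn\lambda^2/\sigma^2$ and $\|\hat\beta-\beta^*\|_2\le C\lambda\sqrt s$.*
2. *$\hat\beta$ is the only stationary point with $\|b-\beta^*\|_2\le c\lambda\sqrt m$.*
3. *If $\delta_0\le cs\lambda^2$, then for all $t\ge2$,*
$$\|b^t-\hat\beta\|_2^2+F(b^t)-F(\hat\beta)\le C(\varrho^t s\lambda^2+\delta_0).$$

When $\lambda$ is of the order of (2.2), condition (3.1) reads $m\ge Cs\log(2p/\alpha)$. By part 3, the global minimizer is obtained to squared error $\delta$ from $O(\log(s\lambda^2/\delta))$ convex quadratic programs, and so in polynomial time. The solutions on the sparse branch of [8] have error $O(\lambda\sqrt s)$, so for large $p$ part 2 shows that they all coincide with $\hat\beta$.

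For example, let the rows of $X$ be independent $N(0,\Sigma)$, where $\Sigma$ has unit diagonal and $\lambda_{\min}(\Sigma)>\phi>\kappa$, and rescale the columns. The singular value bound (A.9) below and a union bound give (2.3) with high probability once $n$ exceeds a constant multiple of $m\log p$. Theorem 1 therefore applies when $n$ exceeds a constant multiple of $s\log^2p$, however large $\lambda_{\max}(\Sigma)$ is. This includes equicorrelated and factor designs.

### 3.2 Error bounds

The benefit of signal strength, proved in [8] for the sparse branch, now holds for the global minimizer with an explicit constant.

**Corollary 1.** *Let $\hat\beta^o$ be the least squares estimator on $S$, and let $s_1$ count the $j\in S$ with $|\dot q(\hat\beta^o_j)|<\lambda$. Under the conditions of Theorem 1, with probability at least $1-3\alpha$,*
$$\|\hat\beta-\hat\beta^o\|_2\le\lambda\sqrt{s_1}/(\phi-\kappa).$$

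### 3.3 A change of variables and two coupled copies

Let $V$ be a finite convex function on $\mathbb R^n$. We say that $V$ has an *expansion* $(g,k)$ at $e$ if, for some orthogonal projection $P$ of rank $k$ and all $u$ near zero,
$$V(e+u)\ge V(e)+g^Tu+\|Pu\|_2^2/2.\tag{3.2}$$

**Proposition 1.** *Let $\varepsilon\sim N(0,\sigma^2I_n)$ and $x>0$. Outside an event of probability at most $e^{-x}$, every expansion $(g,k)$ of $V$ at $\varepsilon$ satisfies*
$$k\log2\le\frac{2\varepsilon^Tg+\|g\|_2^2}{2\sigma^2}+x .$$

For the Lasso, one may take $g=X(\hat\beta-\beta^*)$ and $k$ the rank of the selected columns. Stein's identity then states $Ek=E\,\varepsilon^Tg/\sigma^2$, and Proposition 1 is an exponential version of it.

Sparsity of the global minimizer alone would not prove Theorem 1, because the LCA iterates are not known to be sparse. We therefore consider two copies of the problem and reward their separation:
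$$G(b,b')=F(b)+F(b')-\frac{\min(\|b-b'\|_1,R)^2}{m-1}.\tag{3.3}$$
By Lemma 1, a minimizer of $G$ with $b\ne b'$ must have of order $m$ nonzero entries. By Proposition 1, this is exponentially unlikely. Hence $G$ is minimized on the diagonal, which gives the following growth bound.

**Proposition 2.** *Let $R=C_2s\lambda$ with a constant $C_2\ge3C_1$, and let the constant in (3.1) be large enough given $C_2$. With probability at least $1-2\alpha$, the event $\Omega$ holds, part 1 of Theorem 1 holds, and*
$$F(b)-F(\hat\beta)\ge\min(\|b-\hat\beta\|_1,R)^2/(m-1)\qquad\text{for all }b.\tag{3.4}$$

The right side of (3.4) has exactly the form needed to cancel the negative term in (2.4).

## 4 Smaller orders of the sparse eigenvalue

### 4.1 Approximate minimization

**Theorem 2.** *Suppose (2.2) and (2.3) hold with $m\ge Cs$, and $\delta_0\le cs\lambda^2$. On $\Omega$, for all $t\ge2$,*
$$F(b^t)-\min F\le C\big(\varrho^ts\lambda^2+s^2\lambda^2/m+\delta_0\big).$$

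### 4.2 Spurious local minimizers

In the next two theorems $\rho$ is the MCP, and we fix
$$0<\kappa<\phi<1,\qquad A>1,\qquad \lambda=A\sigma\sqrt{(2/n)\log p}.\tag{4.1}$$
Constants now depend only on $(\kappa,\phi,A)$. For fixed $\alpha$ and large $p$, (2.2) holds with $\eta=(1+1/A)/2$.

**Theorem 3.** *For all large $p$, with $n=p+2$ and $s=\lfloor\sqrt p\rfloor$, there are a design with $\phi_-(\lfloor cs\log p\rfloor)\ge\phi$ and an $s$-sparse $\beta^*$ with the following property. With probability at least $3/4$, $F$ has a local minimizer that is not global and lies within $\ell_2$ distance $C\lambda\sqrt s$ of $\beta^*$.*

Thus the order $s\log p$ in Theorem 1 cannot be reduced by more than a constant factor.

### 4.3 Computational hardness

Algorithms may be randomized, and may read their real inputs to any number of digits.

**Theorem 4.** *There is $c>0$ with the following property. Let $K=K(p)$ be integers, computable in time polynomial in $p$, with $1\le K\le c\sqrt{\log p}$ for large $p$. Suppose that a polynomial-time algorithm, given $(X,y,\lambda,\sigma,s)$, returns $b$ with*
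$$F(b)\le\min F+c\,s\lambda^2/K$$
*with probability at least $2/3$, whenever $n=p$, $\phi_-(Ks)\ge\phi$, $\|\beta^*\|_0\le s$ and (1.1) holds. Then NP = RP.*

With $m=Ks$, Theorems 2 and 4 match up to constants for $C\le K\le c\sqrt{\log p}$. Taking $K$ to be a large constant shows that the RE condition, with any fixed cone and a constant arbitrarily close to one, does not make the global minimizer computable.

## Appendix

The proofs appear in the following order: Lemmas 1 and 2, Propositions 1 and 2, Theorems 1 and 2 together with an additional lemma, Corollary 1, Theorem 3 and Theorem 4.

**Proof of Lemma 1.** Let $\tilde u$ be the average of $m$ independent vectors, each equal to $\|u\|_1\operatorname{sgn}(u_j)e_j$ with probability $|u_j|/\|u\|_1$. Put $\Delta=\bar\Sigma-\phi I$. Since $\tilde u$ is $m$-sparse,
$$0\le E\,\tilde u^T\Delta\tilde u=(1-1/m)\,u^T\Delta u+(1-\phi)\|u\|_1^2/m.\qquad\square$$

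**Proof of Lemma 2.** Let $\rho_1\le\rho$ be the MCP with level $\lambda$ and concavity one. Consider
$$h\mapsto\|\varepsilon/\eta-Xh\|_2^2/(2n)+\textstyle\sum_j\rho_1(h_j).$$
This function is affine in $h_j$ on $[0,\lambda]$ and on $[-\lambda,0]$. Without increasing it, we may therefore move the coordinates one at a time until each nonzero one has $|h_j|\ge\lambda$. If $A$ is the resulting support, the value exceeds the value at zero by at least $|A|\lambda^2/2-\|P_A\varepsilon\|_2^2/(2n\eta^2)\ge0$. Hence, on $\Omega$,
$$z^Th\le\eta\big\{\|Xh\|_2^2/(2n)+\mathrm{Pen}(h)\big\}\quad\text{for all }h.$$

Let $T$ index the $s$ largest $|h_j|$. Subadditivity gives $\mathrm{Pen}(b)-\mathrm{Pen}(\beta^*)\ge\mathrm{Pen}(h)-2\mathrm{Pen}(h_T)$. Thus
$$(1-\eta)\big\{\|Xh\|_2^2/(2n)+\mathrm{Pen}(h)\big\}\le2\mathrm{Pen}(h_T)+s\lambda^2/2 .$$

Put $t_*=\max(\min_{j\in T}|h_j|,\lambda/\kappa)$ and $\mu=\rho(t_*)/t_*\in(0,\lambda]$. By concavity, $\rho(t)\ge\mu t$ on $[0,t_*]$ and $\rho(t)\le\mu(t+t_*)$ on $[0,\infty)$. Also $\lambda^2/2\le\mu t_*$ and $st_*\le\|h_T\|_1+s\lambda/\kappa$. Therefore
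$$(1-\eta)\big\{\|Xh\|_2^2/(2n)+\mu\|h_{T^c}\|_1\big\}\le\mu\big(5\|h_T\|_1+3s\lambda/\kappa\big).$$

With $N=\sqrt s\|h\|_2+s\lambda$, this gives $\|h\|_1\le CN$ and $\|Xh\|_2^2/n\le C\lambda N$. By (2.4),
$$\phi\|h\|_2^2\le C\lambda N+C^2N^2/(m-1).$$
When $m/s$ is large this forces $\|h\|_2\le C\lambda\sqrt s$, and the other two bounds follow. $\square$

**Proof of Proposition 1.** Let
$$M(w)=\max_e\{w^Te-\|e\|_2^2/2-V(e)\},$$
and let $\Pi(w)$ be the maximizer. Then $\Pi=\nabla M$ is the proximal map of $V$, and it is 1-Lipschitz. Let $f$ be the density of $\varepsilon$. Define $E$ to be the set of $w$ at which either $\Pi$ is not differentiable or
$$f(\Pi(w))\,|\det D\Pi(w)|\le e^{-x}f(w).$$
By Rademacher's theorem and the area formula,
$$P\{\varepsilon\in\Pi(E)\}\le\int_Ef(\Pi(w))\,|\det D\Pi(w)|\,dw\le e^{-x}.$$

Suppose an expansion $(g,k)$ at $e$ violates the asserted inequality. We show that $e\in\Pi(E)$.

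By convexity, $g$ is a subgradient of $V$ at $e$, so $w=e+g$ has $\Pi(w)=e$. For small $v$, write $\Pi(w+v)=e+u$, where $\|u\|_2\le\|v\|_2$. By (3.2),
$$M(w+v)-M(w)-v^Te\le v^Tu-\tfrac12u^T(I+P)u\le\tfrac12v^T(I+P)^{-1}v .$$
If $\Pi$ is differentiable at $w$, it follows that $0\preceq D\Pi(w)\preceq(I+P)^{-1}$, so $\det D\Pi(w)\le2^{-k}$. The violation means that
$$f(e)/f(w)=\exp\{(2e^Tg+\|g\|_2^2)/(2\sigma^2)\}<2^ke^{-x}.$$
Hence $w\in E$. $\square$

**Proof of Proposition 2.** For $e\in\mathbb R^n$ put
$$F_e(b)=\|X(b-\beta^*)\|_2^2/(2n)-e^TX(b-\beta^*)/n+\mathrm{Pen}(b),$$
so that $F_\varepsilon-F$ is constant in $b$. Define $G_e$ by (3.3) with $F_e$ in place of $F$, and let $V(e)=-n\inf G_e$. This function is finite. It is convex, being a supremum of affine functions of $e$.

Work on the intersection of $\Omega$ with the event of Proposition 1 for $x=\log(1/\alpha)$. Put $k=\lceil(6C_1+2)sn\lambda^2/\sigma^2\rceil$. By (3.1) we may assume
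$$R^2/(m-1)\le s\lambda^2/2,\qquad 10k\le(\phi-\kappa)(m-1).$$

*Step 1: localization.* By Lemma 2, $F$ attains its minimum. If $G(b,b')\le2\min F$, then both $F(b)$ and $F(b')$ are at most $F(\beta^*)+s\lambda^2/2$. So $G$ also attains its minimum, and at any minimizer $(b,b')$ both $h=b-\beta^*$ and $h'=b'-\beta^*$ obey Lemma 2. In particular $d=b-b'$ has $\|d\|_1<R$.

*Step 2: both copies are sparse.* Suppose $\|b\|_0\ge k$, and choose $A\subseteq\operatorname{supp}(b)$ with $|A|=k$. By (2.3), $X_A$ has rank $k$. For small $v$ supported on $A$, the function
$$v\mapsto\mathrm{Pen}(b+v)-\|d+v\|_1^2/(m-1)$$
is concave. Bounding it by a supporting affine function gives
$$G_\varepsilon(b+v,b')\le G_\varepsilon(b,b')+\ell^Tv+\|Xv\|_2^2/(2n)$$
for some $\ell\in\mathbb R^A$. Minimality of $(b,b')$ forces $\ell=0$. With $g=X(h+h')$ we obtain
$$V(\varepsilon+u)\ge-nG_{\varepsilon+u}(b+v,b')\ge V(\varepsilon)+g^Tu+u^TXv-\|Xv\|_2^2/2 .$$

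Choosing $v$ with $Xv=P_Au$ shows that $(g,k)$ is an expansion of $V$ at $\varepsilon$. By Lemma 2 and $\|z\|_\infty\le\lambda$, we have $2\varepsilon^Tg+\|g\|_2^2\le8C_1ns\lambda^2$. Also $x\le n\lambda^2/\sigma^2$ by (2.2). Proposition 1 gives
$$k\log2\le(4C_1+1)sn\lambda^2/\sigma^2,$$
which contradicts the choice of $k$. Thus $\|b\|_0<k$, and likewise $\|b'\|_0<k$.

*Step 3: the copies coincide.* Let $\bar b=(b+b')/2$. We have $G(b,b')\le G(\bar b,\bar b)$, and $\mathrm{Pen}+\kappa\|\cdot\|_2^2/2$ is convex. Hence
$$\frac{d^T\bar\Sigma d-\kappa\|d\|_2^2}4\le F(b)+F(b')-2F(\bar b)\le\frac{\|d\|_1^2}{m-1}.$$
By (2.4),
$$(\phi-\kappa)\|d\|_2^2\le5\|d\|_0\|d\|_2^2/(m-1).$$
Since $\|d\|_0<2k$, this implies $d=0$.

Consequently $\min G=2\min F$. For any global minimizer $\hat\beta$ of $F$, the inequality $G(b,\hat\beta)\ge2\min F$ is (3.4), and (3.4) implies uniqueness. The sparsity bound is Step 2 applied to $(\hat\beta,\hat\beta)$, and the error bound is Lemma 2. $\square$

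The proofs of Theorems 1 and 2 use one more lemma. Put $\epsilon_0=1-\phi'/\phi$ and $K_0=12/(\phi'-\kappa)$. Comparing $H_t(b^{t+1})$ with the value of $H_t$ at $(1-\epsilon_0)b^{t+1}+\epsilon_0b$ gives, for every $b$,
$$H_t(b^{t+1})-H_t(b)+(1-\epsilon_0)\|X(b^{t+1}-b)\|_2^2/(2n)\le\delta_0/\epsilon_0 .\tag{A.1}$$

**Lemma 3.** *There is $c_0>0$ such that the following holds on $\Omega$. Let $K\ge K_0$, $sK^2\le c_0m$ and $\delta_0\le\epsilon_0s\lambda^2$. If $\|\dot q(b^t)_{S^c}\|_2\le\kappa K\lambda\sqrt s$, then $h=b^{t+1}-\beta^*$ satisfies*
$$\|h\|_2<K\lambda\sqrt s,\qquad\|h\|_1\le5K^2s\lambda/(1-\eta).$$

*Proof.* Take $b=\beta^*$ in (A.1). Use $\|z\|_\infty\le\eta\lambda$, $|\dot q|\le\lambda$ on $S$, and $\|b^{t+1}\|_1-\|\beta^*\|_1\ge\|h\|_1-2\|h_S\|_1$. With $x=\|h\|_2/(\lambda\sqrt s)$, we get
$$(1-\epsilon_0)\|Xh\|_2^2/n+(1-\eta)\lambda\|h\|_1\le s\lambda^2\{(3+\kappa K)x+1\}.$$
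If $x\ge K$, the right side is at most $s\lambda^2(4+\kappa K)x$. Then (2.4) yields
$$\phi'\le\kappa+\frac4K+\frac{25sK^2}{(1-\eta)^2(m-1)},$$
which is false for small $c_0$. So $x<K$, and the first display gives the $\ell_1$ bound. $\square$

**Proof of Theorems 1 and 2.** We have $\dot q(b^0)=0$, and $\|\dot q(b^t)_{S^c}\|_2\le\kappa\|b^t-\beta^*\|_2$ for every $t$. So Lemma 3 applies inductively with $K=K_0$.

Let $\hat\beta$ be a global minimizer and $d^t=b^t-\hat\beta$. By Lemmas 2 and 3, for all $t\ge1$,
$$\|d^t\|_2^2\le Cs\lambda^2,\qquad\|d^t\|_1\le R:=C_2s\lambda,$$
where $C_2=3C_1+5K_0^2/(1-\eta)$.

Up to a constant, $H_t(b)-F(b)$ is the Bregman divergence of $\sum_jq(b_j)$ at $b^t$. This divergence lies in $[0,\kappa\|b-b^t\|_2^2/2]$. Thus (A.1) with $b=\hat\beta$, together with (2.4), gives
$$F(b^{t+1})-F(\hat\beta)+\frac{\phi'}2\|d^{t+1}\|_2^2\le\frac\kappa2\|d^t\|_2^2+\frac{\|d^{t+1}\|_1^2}{2(m-1)}+\frac{\delta_0}{\epsilon_0}.\tag{A.2}$$
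Bounding $\|d^{t+1}\|_1$ by $R$ and iterating from $t=1$ proves Theorem 2.

For Theorem 1, part 1 is contained in Proposition 2. By (3.4), the $\ell_1$ term in (A.2) is at most half of $F(b^{t+1})-F(\hat\beta)$. Hence
$$F(b^{t+1})-F(\hat\beta)+\phi'\|d^{t+1}\|_2^2\le\kappa\|d^t\|_2^2+2\delta_0/\epsilon_0 ,\tag{A.3}$$
and iteration proves part 3.

Finally, let $b$ be stationary with $\|b-\beta^*\|_2\le\lambda\sqrt{c_0m}$. Apply Lemma 3 with $b^t=b^{t+1}=b$, $\delta_0=0$ and
$$K=\max\{K_0,\ \|b-\beta^*\|_2/(\lambda\sqrt s)\}.$$
The strict inequality in its conclusion forces $K=K_0$. So $\|b-\hat\beta\|_1\le R$ and (A.3) applies. It gives $\phi'\|b-\hat\beta\|_2^2\le\kappa\|b-\hat\beta\|_2^2$, which proves part 2. $\square$

**Proof of Corollary 1.** The entries of $X^T(y-X\hat\beta^o)/n$ are centered Gaussian with variance at most $\sigma^2/n$, and they vanish on $S$. With probability at least $1-\alpha$ they are all bounded by $\lambda$. Then $F$ has a subgradient $w$ at $\hat\beta^o$ with $w_{S^c}=0$ and $\|w\|_2\le\lambda\sqrt{s_1}$.

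The vector $h=\hat\beta^o-\hat\beta$ is $m$-sparse, and zero is a subgradient at $\hat\beta$. Monotonicity of the subgradients of $\mathrm{Pen}+\kappa\|\cdot\|_2^2/2$ gives $w^Th\ge(\phi-\kappa)\|h\|_2^2$. $\square$

The last two proofs share a device. A block $D$ carries $s_0$ weak signals, which the estimator leaves unfitted. Their residual pushes a large block $J$ of null variables to the threshold. Once many variables of $J$ are active, they destroy the curvature in certain other coordinates. We set
$$\theta=\frac{1-1/A}2,\qquad\omega^2=\min\Big(\frac12,1-\phi\Big),\qquad\tau=\frac2{\omega\theta\sqrt{s_0}},\tag{A.4}$$
and give each weak signal the value $\theta\lambda$. For a unit vector $f$ and a scalar $x$, we will use
$$\tau^2x^2+2\tau\omega x\,f^Td\ge-\omega^2\|d\|_2^2.\tag{A.5}$$

**Proof of Theorem 3.** Rescale so that $\sigma/\sqrt n=1$ and $\lambda=A\sqrt{2\log p}$. Split the indices into $\{0\}$, $D$ and $J$, with $|D|=s_0=s-1$. Put
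$$\delta=\kappa/8,\qquad T=4\lambda/\kappa,\qquad N=c_2s\log p,\qquad\ell^2=L/N,\qquad a_0=1-\tau^2-\ell^2,$$
where $L$ is a large constant and $c_2$ a small one.

*The design.* Let $\{e_j\},u,g$ be orthonormal in $\mathbb R^{p+2}$, let $f=\sum_{i\in D}e_i/\sqrt{s_0}$, and let $\varsigma_j$ be independent random signs. The columns of $X/\sqrt n$ are $e_i$ for $i\in D$, the vector $\sqrt{1-\delta}\,u+\sqrt\delta\,e_0$ for index $0$, and
$$\sqrt{a_0}\,e_j+\tau\big(\omega f+\sqrt{1-\omega^2}\,g\big)+\ell\varsigma_ju\qquad(j\in J).$$
Take $\beta^*_0=T$, $\beta^*_D=\theta\lambda\mathbf 1$ and $\beta_J^*=0$. By (A.5) and Cauchy–Schwarz,
$$\phi_-(m)\ge1-\max(\tau^2+\ell^2+\ell\sqrt m,\ \omega^2).$$
This is at least $\phi$ for $m\le cs\log p$ with $c$ small.

Let $Z_j$, $Z_u$ and $Z_*$ be the components of $\varepsilon/\sqrt n$ along $e_j$, $u$ and $\omega f+\sqrt{1-\omega^2}\,g$. With probability $1-o(1)$, all $|Z_j|\le\lambda/A$ and $|Z_0|+|Z_u|+|Z_*|\le\sqrt\lambda$. Up to a constant,
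$$F(b)=\rho(b_0)+\tfrac12\{\sqrt\delta(b_0-T)-Z_0\}^2+\tfrac12\{\sqrt{1-\delta}(b_0-T)+\ell\varsigma^Tb_J-Z_u\}^2+\Xi(b_D,b_J).$$
The function $\Xi$ does not involve $\varsigma$. It is strongly convex, because by (A.5) its quadratic part has Hessian at least $\min(a_0,1-\omega^2)>\kappa$.

*The minimizer of $\Xi$.* Put $\psi(v)=0$ for $v\le0$. For $v>0$, let $\psi(v)$ solve $a_0\psi-\dot q(\psi)=v$, so that $v\le\psi(v)\le v/(a_0-\kappa)$. Let $\Psi(t)=\sum_{j\in J}\psi(\sqrt{a_0}Z_j-t)$, and let $\bar t$ be the unique solution of
$$t+\lambda+\tau Z_*=\tau^2\Psi(t).$$

Define $t_1$ by $|J|\,P(\sqrt{a_0}Z_j\ge t_1)=N$. Then $t_1\sim\sqrt{\log p}$. Put $t_2=t_1-1/t_1$. Gaussian tail bounds give $E\Psi(t_2)\le CN/t_1$. For small $c_2$, Markov's inequality then gives $\tau^2\Psi(t_2)\le\lambda/2$ with probability at least $0.9$, and hence $\bar t\le t_2$. Also $\bar t\ge0$ with probability $1-o(1)$, since $\Psi(0)$ is of order $p$. On these events $\Psi(\bar t)\le2\lambda/\tau^2$.

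We claim that $\Xi$ is minimized at $\bar b_D=0$, $\bar b_j=\psi(\sqrt{a_0}Z_j-\bar t)$. On $J$, the KKT conditions hold by the definition of $\bar t$ and because $\sqrt{a_0}Z_j\ge\bar t-2\lambda$. On $D$ they hold because
$$\theta\lambda+\tau\omega\Psi(\bar t)/\sqrt{s_0}+\lambda/A\le\lambda .$$

We have $\|\bar b_J\|_2^2\le\|\bar b_J\|_\infty\Psi(\bar t)\le Cs\lambda^2$. So $\ell\varsigma^T\bar b_J$ has bounded conditional variance, and $|\ell\varsigma^T\bar b_J|\le\lambda$ with probability $1-o(1)$. Also with probability $1-o(1)$, for each sign there are $N_0=\lfloor N/3\rfloor$ indices with that value of $\varsigma_j$ and with $\sqrt{a_0}Z_j\ge t_1$. These indices have $\bar b_j\ge1/t_1$.

*Two wells.* Let $\Gamma(b_0)$ be the minimum over $(b_D,b_J)$ of the last two terms of $F$, minus $\min\Xi$. This function is convex and nonnegative. For $b_0\in[-T,2T]$, the number
$$w=\sqrt{1-\delta}(b_0-T)+\ell\varsigma^T\bar b_J-Z_u$$
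satisfies $|w|\le4T$.

Put $v_j=-\varsigma_jw/(2\ell N_0)$ on the $2N_0$ chosen indices, and $v_j=0$ elsewhere. Then $\mathbf 1^Tv=0$, $\ell\varsigma^Tv=-w$, and $\|v\|_\infty<1/t_1$ for large $p$. Stationarity of $\bar b$ and concavity of $\rho$ give $\Xi(\bar b+v)-\Xi(\bar b)\le\|v\|_2^2/2$. Hence $0\le\Gamma\le16T^2/L$ on $[-T,2T]$, and the slopes of $\Gamma$ near zero are at most $32T/L$ in absolute value.

The profile of $F$ in $b_0$ is, up to a constant,
$$\pi(b_0)=\rho(b_0)+\tfrac12\{\sqrt\delta(b_0-T)-Z_0\}^2+\Gamma(b_0).$$
Since $\delta T=\lambda/2$, the last two terms have slope less than $0.9\lambda$ in absolute value near zero when $L$ is large. So zero is a local minimizer of $\pi$. On the other hand,
$$\pi(0)-\pi(T)\ge\frac{\lambda^2}{\kappa}-\frac{\lambda^2}{2\kappa}-\frac{16T^2}L-o(\lambda^2)>0 .$$

Thus $F$ has a local minimizer $b$ with $b_0=0$ that is not global. It satisfies $F(b)\le F(\beta^*)+\pi(0)\le F(\beta^*)+C\lambda^2$. Lemma 2 with $\alpha=0.01$ gives $\|b-\beta^*\|_2\le C\lambda\sqrt s$. The total failure probability is at most $0.11+o(1)$, so some fixed choice of $\varsigma$ has the stated property. $\square$

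**Proof of Theorem 4.** There is $\epsilon_1>0$ for which it is NP-hard to find, in a 3-regular graph, a cut with at least $1-\epsilon_1$ times the maximum number of edges [3]. We reduce from this problem.

Constants are chosen in the order $\vartheta$, $\zeta=\vartheta^2$, $\nu$, $c_1$, $c$, each small enough given the earlier ones. For a graph on $r_0$ vertices, take $n=p=r_0^2$, $\sigma=1$, and
$$M=p/2,\qquad m=\lfloor\nu M\rfloor,\qquad s=\lfloor m/K\rfloor,\qquad s_0=\lfloor s/2\rfloor .$$
Let $r$ be the largest multiple of $r_0$ not exceeding $c_1s^2/M$. For large $p$ we have $c_1s^2/(2M)\le r\le s/2$. Let $B$ be the adjacency matrix of $r/r_0$ disjoint copies of the graph. It suffices to find a near-maximum cut of $B$.

*A spread subspace.* We need an $M\times r$ matrix $U$ such that
$$U^TU=I,\qquad U^T\mathbf 1=0,\qquad\|U_{J'}\|_{\rm op}\le\zeta\ \text{ for all sets $J'$ of at most $m$ rows}.\tag{A.6}$$
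Center and orthonormalize the columns of a standard Gaussian matrix. By the Gaussian singular value bounds (A.9), stated at the end of this proof, and a union bound over $J'$, we get $\|U_{J'}\|_{\rm op}\le C\sqrt{\nu\log(e/\nu)}$ for all such $J'$ with probability $1-o(1)$. This gives (A.6) for small $\nu$.

*The design.* Split the indices into $W$, $J$ and $D$, with $|W|=r$ and $|J|=M$. Let $f\in\mathbb R^D$ have $s_0$ entries equal to $s_0^{-1/2}$ and the rest zero. Put $a=1-\tau^2-\kappa$ and $a_1^2=a(1-\kappa/4)$. Let $X=\sqrt n\,\bar\Sigma^{1/2}$, where for $u=(w,v,d)$ in the three blocks,
$$u^T\bar\Sigma u=w^T(I+\vartheta B)w+2a_1v^TUw+(1-\tau^2)\|v\|_2^2+\tau^2(\mathbf 1^Tv)^2+2\tau\omega(\mathbf 1^Tv)f^Td+\|d\|_2^2 .$$
The diagonal of $\bar\Sigma$ is one. By (A.5), the form is at least
$$(\kappa/4-3\vartheta)\|w\|_2^2+\kappa\|v\|_2^2+(1-\omega^2)\|d\|_2^2,$$
so $\bar\Sigma$ is positive definite. By (A.5) and (A.6),
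$$\phi_-(Ks)\ge1-\max(3\vartheta+\zeta,\ \tau^2+\zeta,\ \omega^2)\ge\phi .$$

Let $t_0=\lambda/\kappa$, and define $T\in[t_0,2t_0]$ by $(\kappa/4+3\vartheta)T=\lambda/2+3\vartheta t_0$. Take $\beta^*_W=T\mathbf 1$, $\beta^*_J=0$ and $\beta_D^*=\theta\lambda\sqrt{s_0}\,f$. This vector is $s$-sparse. The reduction can generate $X$ and $y$ to any requested precision in polynomial time.

With probability at least $0.9-o(1)$, we have $\|z\|_\infty\le\lambda/A$ and $\|z\|_2^2\le10p/n$. Since $r\lambda^2\ge c_1\nu^2M(\log p)/(4K^2n)$ and $K\le c\sqrt{\log p}$, a small $c$ ensures
$$\|z\|_2\le\zeta\lambda\sqrt r .$$

*Eliminating $D$ and $J$.* Put $\gamma=\lambda/(a+\tau^2M)$. Then $\gamma\le\lambda/4$, and $\gamma\asymp\lambda s/M$ with constants depending only on $(\theta,\omega)$. Write $b_J=\gamma\mathbf 1+v$, $x=\mathbf 1^Tv$ and $h=b_W-T\mathbf 1$. On $J$ and $D$ we use $\rho(t)\ge\lambda|t|-\kappa t^2/2$.

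The cross term with $\beta^*_D$ equals $-2\lambda\mathbf 1^Tb_J$. By the choice of $\gamma$, the terms involving only $b_J$ are therefore at least a constant plus
$$a\|v\|_2^2/2+\tau^2x^2/2-z_J^Tv .$$
Next, $\tau\omega M\gamma/\sqrt{s_0}\le\theta\lambda$ and $2\theta\lambda+\lambda/A=\lambda$. So the terms involving $b_D$ are at least
$$(1-\kappa)\|b_D\|_2^2/2+\tau\omega x\,f^Tb_D .$$
By (A.5), this last expression plus $\tau^2x^2/2$ is nonnegative.

Completing the square with $v^*=-(a_1/a)Uh$ gives
$$F(b)\ge\text{const}+H(b_W)+\tfrac a2\|v-v^*\|_2^2-z_W^Tb_W-z_J^Tv,\tag{A.7}$$
where $H(b_W)=\tfrac12h^T(\kappa I/4+\vartheta B)h+\mathrm{Pen}(b_W)$. Equality holds when $b_D=0$, $x=0$ and $\|v\|_\infty\le\gamma/2$.

By the choice of $T$, up to a constant,
$$H(b_W)=\sum_{i\in W}\Big\{\frac{\kappa b_i^2}8+\rho(b_i)-\frac{\lambda b_i}2\Big\}+\frac\vartheta2(b_W-t_0\mathbf 1)^TB(b_W-t_0\mathbf 1).\tag{A.8}$$
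The summand vanishes at $0$ and $2t_0$. Checking the ranges $b_i\le0$, $0\le b_i\le t_0$ and $b_i\ge t_0$ shows that it is at least $(\kappa/8)\operatorname{dist}(b_i,\{0,2t_0\})^2$.

*Lower bound.* From here on, $C$ depends only on $\kappa$. Let $\chi_i=1$ if $b_i>t_0$ and $\chi_i=-1$ otherwise, and write $b_W=t_0(\mathbf 1+\chi)+e$. We have $\chi^TB\chi=3r-4\operatorname{cut}(\chi)$. Minimize (A.7) over $v$ and use (A.8). For a quantity $F_0$ not depending on $b$,
$$F(b)-F_0\ge-2\vartheta t_0^2\operatorname{cut}(\chi)+\Big(\frac\kappa8-\frac{3\vartheta}2\Big)\|e\|_2^2-C\vartheta\lambda\sqrt r\,\|e\|_2-C\zeta r\lambda^2 .$$
Minimizing over $\|e\|_2$ gives
$$F(b)-F_0\ge-2\vartheta t_0^2\operatorname{cut}(\chi)-C\vartheta^2r\lambda^2 .$$

*Upper bound.* Let $\chi^*$ be a maximum cut, and take $b_W=t_0(\mathbf 1+\chi^*)$ and $b_D=0$. Then $\|v^*\|_2\le C\lambda\sqrt r$. The number of entries of $v^*$ exceeding $\gamma/4$ in absolute value is at most $Cr\lambda^2/\gamma^2$, which is at most $m$ for small $c_1$.

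Set those entries to zero and center the result to obtain $v$. Then $\mathbf 1^Tv=0$ and $\|v\|_\infty\le\gamma/2$. By (A.6), $\|v-v^*\|_2\le\zeta\|v^*\|_2$. The equality case of (A.7) gives
$$\min F-F_0\le-2\vartheta t_0^2\operatorname{cut}(\chi^*)+C\vartheta^2r\lambda^2 .$$

*Conclusion.* Since $r\ge c_1\nu s/(4K)$, we have $cs\lambda^2/K\le\vartheta^2r\lambda^2$ for small $c$. So the output of the algorithm satisfies
$$\operatorname{cut}(\chi)\ge\operatorname{cut}(\chi^*)-C\vartheta r$$
with overall probability greater than $1/2$. As $\operatorname{cut}(\chi^*)\ge3r/4$, this is a $(1-\epsilon_1)$-approximation for small $\vartheta$. Hence NP $\subseteq$ BPP, which implies NP = RP.

The singular value bounds used above are those of [16]. If $\mathcal G$ is a $k\times l$ standard Gaussian matrix with $k\ge l$, then each of
$$s_{\max}(\mathcal G)\le\sqrt k+\sqrt l+t,\qquad s_{\min}(\mathcal G)\ge\sqrt k-\sqrt l-t\tag{A.9}$$
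fails with probability at most $e^{-t^2/2}$; see also [18]. $\square$
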